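\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\im}{\sqrt{-1}}
\newcommand{\SL}{\mathrm{SL}}
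\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{sym}

\title[Minimal representations of type $A$ via the Weyl algebra]
{Classification of minimal $(\mathfrak{g},\mathfrak{k})$-modules of type $A$ via the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tamori's classification of the minimal $(\g,\fk)$-modules for $\mathfrak{su}(p,q)$ and $\mathfrak{sl}(n,\R)$, including their $\fk$-types and realizations. Each of them is an eigenspace of the Euler operator in a module over the Weyl algebra. The genuine ones for $\mathfrak{sl}(3,\R)$ all come from a single such module, and their $\fk$-types are read off from the finite-dimensional representations of $\mathfrak{sl}(2,\C)$.\\
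\textit{Mathematics Subject Classification:} 22E46, 16S32.\\
\textit{Key Words and Phrases:} Minimal representation; Weyl algebra; Dual pair; Type A.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g_0$ be a real form of a complex simple Lie algebra $\g$, and $\fk$ the complexification of a maximal compact subalgebra of $\g_0$. Outside type $A$, an irreducible $(\g,\fk)$-module is called minimal when its annihilator is the Joseph ideal \cite{Jos76}. For $\g=\mathfrak{sl}(n,\C)$, the place of this ideal is taken by a family $J_a$ $(a\in\C)$, and Tamori \cite{Tam21} calls an irreducible $(\g,\fk)$-module \emph{$a$-minimal} when its annihilator is $J_a$.

His main results \cite[Theorems 5.1 and 5.3]{Tam21} list the $a$-minimal modules for $\mathfrak{su}(p,q)$ and $\mathfrak{sl}(n,\R)$, where $n=p+q\ge3$, and determine their $\fk$-types. They are counted in Table~\ref{table}. The third module for $\mathfrak{sl}(3,\R)$ is genuine, that is, it does not descend to the linear group. For $a=0$ it is Torasso's representation \cite{Tor83}.

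\begin{table}[ht]
\caption{Counting $a$-minimal modules}\label{table}
\centering
\begin{tabular}{lcc}
\toprule
$\g_0$ & generic $a$ & exceptions\\
\midrule
$\mathfrak{su}(p,q)$, $\min(p,q)=1$ & $2$ & none\\
$\mathfrak{su}(p,q)$, $\min(p,q)\ge2$ & $0$ & $2$ if $a\in n/2+\Z$\\
$\mathfrak{sl}(n,\R)$, $n\ge4$ & $2$ & none\\
$\mathfrak{sl}(3,\R)$ & $2$ & $3$ if $a\in\Z$\\
\bottomrule
\end{tabular}
\end{table}

The proof in \cite{Tam21} computes the annihilators of highest weight modules with the help of \cite{Gar82}, and restricts the $\fk$-types by a formula of Gan and Savin \cite{GS05}. For the genuine modules it combines Casselman's subrepresentation theorem, a descent argument for covariant differential operators, and the solution of a differential equation by hypergeometric polynomials. Kubo and {\O}rsted \cite{KO21} also obtain the genuine $\fk$-types from the hypergeometric equation. Losev and Yu \cite{LY23} classify Harish-Chandra modules over quantizations of far more general orbits by microlocal methods. The genuine modules for $\mathfrak{sl}(3,\R)$, which also appear in \cite[Example 12.4]{Vog91}, are a key special case in their work.

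The aim of this paper is to prove both of Tamori's theorems in full without these tools. They are Theorems~\ref{thm:su} and~\ref{thm:sl} below. We use no result of \cite{Tam21}. The outside facts we need are textbook ones: Pieri's rule, the first fundamental theorem for $\SO(n)$, spherical harmonics, the density theorem and Frobenius reciprocity.

We regard every irreducible $U(\g)/J_a$-module as the $a$-eigenspace of the Euler operator $H=\sum_i x_i\partial_i+n/2$ in an irreducible module over the Weyl algebra. For $\mathfrak{su}(p,q)$ these modules are spanned by monomials, and the classification is done by inspection. For $\mathfrak{sl}(n,\R)$ with $n\ge4$, the Pl\"ucker relation forces the $\fk$-types to be spaces of spherical harmonics.

The main simplification concerns $\mathfrak{sl}(3,\R)$. In a genuine module over the Weyl algebra, a vector of least spin is killed both by $Q=\sum_i x_i^2$ and by the Laplacian $\Delta$ (Lemma~\ref{lem:key}). Hence the Lie algebra $\langle Q,H,\Delta\rangle\cong\mathfrak{sl}(2,\C)$, which commutes with $\fk$, acts locally finitely on an irreducible genuine module. Such a module turns out to be
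\begin{equation}\label{eq:intro}
\bigoplus_{m\ge0}S^{2m+1}\C^2\otimes S^m\C^2
\end{equation}
under $\fk\oplus\mathfrak{sl}(2,\C)$. The condition $a\in\Z$ and the $\fk$-types $S^{2|a|+1+4k}\C^2$ now just record when $a$ is a weight of $S^m\C^2$. The module is generated by the explicit element $(x_1+\im x_2)^{1/2}/Q$, and a residue embeds its eigenspaces in principal series.

Several ingredients are known, although we prove them here. The description of $U(\g)/J_a$ by twisted differential operators on projective space is classical; see \cite{BB82,MV98}. The monomial modules are those of Benkart, Britten and Lemire \cite{BBL97}. Proposition~\ref{prop:criterion} is an instance of a principle of Harish-Chandra and Lepowsky--McCollum \cite{LM73}, and Tamori relies on the same criterion. Our treatment of the degenerate principal series follows his, and the element $Y$ in Section~\ref{sec:genuine} is the transpose of one that he uses. For the dual pair $(\mathrm{O}(n),\mathfrak{sl}(2))$ see \cite{HT92}, and for $\mathcal{D}$-module methods in the study of $(\g,\fk)$-modules with bounded multiplicities see \cite{PS12,Pet11}. Finally, \eqref{eq:intro} is the $\mathcal{D}$-module $D_1$ on binary quadratic forms, whose character Raicu \cite[Theorem 1.1]{Rai17} computed by a direct image from a resolution of the cone. Our contribution is the least-spin argument and the derivation of the classification from it.

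\textit{Notation}: $\N=\{0,1,2,\ldots\}$ and $\N^-=\{-1,-2,\ldots\}$. Throughout, $n\ge3$, $\g=\mathfrak{sl}(n,\C)$, $a\in\C$ and $s:=a-n/2$. For a subalgebra $\fl\subset\g$, a $(\g,\fl)$-module is a $\g$-module which is a sum of finite-dimensional irreducible $\fl$-modules. Statement numbers in \cite{Tam21} refer to the arXiv version.

\section{Primitive ideals and the Weyl algebra}

In this section we identify $U(\g)/J_a$ with an algebra of differential operators.

Let $\fh\subset\g$ be the diagonal subalgebra. We write $e_1,\ldots,e_n$ both for the standard basis of $\C^n$ and for the coordinate functions on $\fh$, so that each $\mu\in\C^n$ defines a weight. The positive roots are $e_i-e_j$ $(i<j)$. Let $L(\lambda)$ be the irreducible module of highest weight $\lambda$, written $F(\lambda)$ when it is finite-dimensional. Let $E_{ij}$ be the matrix units, $T_{ij}:=E_{ij}-\delta_{ij}I_n/n$, and $\Omega:=\sum_{i,j}T_{ij}T_{ji}\in S^2(\g)$. We denote by $\sym\colon S(\g)\to U(\g)$ the symmetrization map.

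\begin{df}[{\cite[Definition 2.7]{Tam21}}]
Let $F^a\subset\g\oplus S^2(\g)$ be the span of the elements
\[
\sum_{i,j,k}X_{ij}T_{ik}T_{kj}-\frac{a(n-2)}{n}X\qquad(X\in\g)
\]
and, if $n\ge4$, of the component of $S^2(\g)$ of type $F(e_1+e_2-e_{n-1}-e_n)$. The two-sided ideal $J_a$ is generated by $\sym(F^a)$ and $\sym(\Omega)-(n-1)(a^2-n^2/4)/n$.
\end{df}

Let $\cW$ be the Weyl algebra generated by $x_i$ and $\partial_i$ $(1\le i\le n)$. Put
\[
H:=\sum_ix_i\partial_i+\frac n2,\qquad
\cW_d:=\{u\in\cW\mid[H,u]=du\},\qquad
\cA_a:=\cW_0/(H-a)\cW_0 .
\]
We map $\mathfrak{gl}(n,\C)$ into $\cW_0$ by $E_{ij}\mapsto x_i\partial_j$, and keep the name $E_{ij}$ for the image. This gives a homomorphism $\pi\colon U(\g)\to\cA_a$ with $\pi(T_{ij})=E_{ij}-\delta_{ij}s/n$.

\begin{prop}\label{prop:ideal}
\begin{enumerate}
\item Under the adjoint action, $\cA_a\cong\bigoplus_{d\in\N}F(d(e_1-e_n))$, with highest weight vectors $E_{1n}^d$.
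\item The map $\pi$ induces an isomorphism $U(\g)/J_a\cong\cA_a$.
\item An irreducible $\cA_a$-module has annihilator $J_a$ in $U(\g)$ if and only if it is infinite-dimensional.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Filter $\cW_0$ by order, and let $\xi_i$ be the symbol of $\partial_i$. Then $\gr\cW_0=\cR=\bigoplus_d\cR_d$, where $\cR_d\cong S^d\C^n\otimes(S^d\C^n)^\vee$ is spanned by the $x^\alpha\xi^\beta$ with $|\alpha|=|\beta|=d$. As $\cR$ is a domain, $\gr\cA_a=\cR/(x\cdot\xi)\cR$. Pieri's rule gives $\cR_d\cong\cR_{d-1}\oplus F(d(e_1-e_n))$, and $(x_1\xi_n)^d$ is the highest weight vector of the last summand. This proves (1).

(2) By (1), $\pi$ kills every submodule of type $F(e_1+e_2-e_{n-1}-e_n)$ when $n\ge4$. In $\cA_a$ we have
\[
\sum_kE_{ik}E_{kj}=(s+n-1)E_{ij},\qquad \sum_kE_{kj}E_{ik}=(s-1)E_{ij}+s\delta_{ij}.
\]
Averaging these and substituting $E_{ij}=\pi(T_{ij})+\delta_{ij}s/n$, we get
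\[
\pi\Bigl(\sym\sum_kT_{ik}T_{kj}\Bigr)=\frac{a(n-2)}{n}\,\pi(T_{ij})+\frac{(n-1)(a^2-n^2/4)}{n^2}\,\delta_{ij}.
\]
Hence $J_a\subset\Ker\pi$.

The map $S(\mathfrak{gl}(n,\C))\to\cR$, $E_{ij}\mapsto x_i\xi_j$, is onto. Its kernel is generated by the $2\times2$ minors, since modulo these one may permute the column indices in a monomial. Therefore $\gr\pi\colon S(\g)\to\cR/(x\cdot\xi)\cR$ is onto, and its kernel is generated by the minors $T_{ij}T_{kl}-T_{il}T_{kj}$. In particular $\pi$ is onto.

These minors span an equivariant image of $\Lambda^2\C^n\otimes(\Lambda^2\C^n)^\vee$. By Pieri's rule, the latter is the sum of $F(e_1+e_2-e_{n-1}-e_n)$, which is absent for $n=3$, and a copy of $F(e_1-e_n)\oplus F(0)$ spanned by contractions. The contractions map to
\[
\sum_k(T_{ik}T_{kj}-T_{ij}T_{kk})=\sum_kT_{ik}T_{kj}.
\]
So all minors lie in $\gr J_a$. Thus $\gr\Ker\pi\subset\Ker\gr\pi\subset\gr J_a$, and $J_a=\Ker\pi$.

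(3) By (1), a nonzero two-sided ideal of $\cA_a$ contains $E_{1n}^d$ for all large $d$, and so has finite codimension. Hence an infinite-dimensional irreducible $\cA_a$-module is faithful. A finite-dimensional one is not, because $\dim\cA_a=\infty$.
\end{proof}

For a $\cW$-module $\cM$, let $\cM[a]$ be the $a$-eigenspace of $H$. It is an $\cA_a$-module.

\begin{lem}\label{lem:lift}
If $\cM$ is an irreducible $\cW$-module and $\cM[a]\ne0$, then $\cM[a]$ is an irreducible $\cA_a$-module. Every irreducible $\cA_a$-module arises in this way.
\end{lem}

\begin{proof}
For $0\ne v\in\cM[a]$ we have $\cM=\sum_d\cW_dv$ and $\cW_dv\subset\cM[a+d]$, so $\cM[a]=\cW_0v$. Conversely, let $V$ be an irreducible $\cA_a$-module. The cyclic module $\cW\otimes_{\cW_0}V$ is a sum of eigenspaces of $H$, and is generated by its $a$-eigenspace $V$. So any irreducible quotient $\cM$ of it has $\cM[a]\cong V$.
\end{proof}

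\section{Minimal representations and weight modules}

By Proposition~\ref{prop:ideal}, the $a$-minimal $(\g,\fk)$-modules are exactly the infinite-dimensional irreducible $\cA_a$-modules which are $(\g,\fk)$-modules. In this section we prove a criterion for isomorphism and apply it to weight modules.

The subalgebra $\mathfrak{so}(n,\C)$ is spanned by the $L_{ij}:=E_{ij}-E_{ji}$. In $\cW$ it commutes with $H$, $Q:=\sum_ix_i^2$ and $\Delta:=\sum_i\partial_i^2$. We recall the identities
\begin{equation}\label{eq:Casimir}
[\Delta,Q]=4H,\qquad
C:=-\sum_{i<j}L_{ij}^2=(H-1)^2-\Bigl(\frac n2-1\Bigr)^2-Q\Delta .
\end{equation}
In particular $(Q/2,H,-\Delta/2)$ is an $\mathfrak{sl}_2$-triple.

\begin{prop}\label{prop:criterion}
Let $\fl$ be $\fh$ or $\mathfrak{so}(n,\C)$, and let $V,V'$ be irreducible $(\g,\fl)$-modules killed by $J_a$. Then $V$ is multiplicity free under $\fl$. If $V$ and $V'$ have an $\fl$-type in common, then $V\cong V'$.
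\end{prop}

\begin{proof}
The algebra $\cW_0^{\fh}$ is generated by the $x_i\partial_i$. By the first fundamental theorem \cite{Wey39}, the $\SO(n)$-invariant polynomials in $x,\xi$ are generated by $x\cdot x$, $x\cdot\xi$ and $\xi\cdot\xi$. Hence $\cW_0^{\mathfrak{so}(n,\C)}$ is generated by $H$ and $Q\Delta$, or equivalently by $H$ and $C$. The adjoint action of $\fl$ is semisimple, so in both cases $\cA_a^{\fl}$ is the image of the center of $U(\fl)$.

Let $\tau\subset V$ be an irreducible $\fl$-submodule. By Schur's lemma in countable dimension and Jacobson's density theorem, the $\fl$-map $\cA_a\to\Hom(\tau,V)$ is onto. By semisimplicity, so is $\cA_a^{\fl}\to\Hom_{\fl}(\tau,V)$. As $\cA_a^{\fl}$ acts on $\tau$ by scalars, $\tau$ has multiplicity one.

Suppose that $V\not\cong V'$ and $\tau\cong\tau'\subset V'$. Then $\cA_a\to\Hom(\tau,V)\oplus\Hom(\tau',V')$ is onto, so some element of $\cA_a^{\fl}$ acts by $1$ on $\tau$ and by $0$ on $\tau'$. This is impossible for a central element of $U(\fl)$.
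\end{proof}

We partition $\C$ into the \emph{classes} $\N$, $\N^-$ and $c+\Z$ $(c\notin\Z)$. To them we attach the modules $\C[x]$, $\C[x^{\pm1}]/\C[x]$ and $x^c\C[x^{\pm1}]$ over the Weyl algebra in one variable. For a product of classes $\bS=S_1\times\cdots\times S_n$, let $\cP_{\bS}$ be the tensor product of the attached modules. It has the basis $x^\mu$ $(\mu\in\bS)$, with
\[
x_i\,x^\mu=x^{\mu+e_i},\qquad \partial_i\,x^\mu=\mu_ix^{\mu-e_i},
\]
where a monomial with exponent outside $\bS$ is read as zero. The $x_i\partial_i$ separate the monomials, and neighboring monomials are linked by nonzero coefficients. So $\cP_{\bS}$ is irreducible. The space $\cP_{\bS}[a]$ is spanned by the $x^\mu$ with $\sum_i\mu_i=s$.

\begin{prop}\label{prop:weight}
\begin{enumerate}
\item The nonzero $\cP_{\bS}[a]$ form a complete list, without repetitions, of the irreducible $(\g,\fh)$-modules killed by $J_a$.
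\item For $i\ne j$, both $E_{ij}$ and $E_{ji}$ are locally nilpotent on $\cP_{\bS}[a]\ne0$ if and only if $S_i=S_j\in\{\N,\N^-\}$.
\item The $\fh$-finite dual of $\cP_{\bS}[a]$ is $\cP_{\bS'}[-a]$, where $S_i'=-1-S_i$.
\item There is no finite-dimensional irreducible $\cA_a$-module unless $a\in\pm(n/2+\N)$. In that case there is exactly one, namely $S^{|a|-n/2}\C^n$ for $a>0$ and its dual for $a<0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) These modules are irreducible by Lemma~\ref{lem:lift}. On a weight vector of an $\cA_a$-module, the $E_{ii}$ have eigenvalues $\mu_i$ with sum $s$. The point $\mu$ lies in exactly one $\bS$, and Proposition~\ref{prop:criterion} applies.

(2) The vector $E_{ij}^kx^\mu$ is nonzero as long as $\mu+k(e_i-e_j)\in\bS$. So $E_{ij}$ is locally nilpotent exactly when $S_i=\N^-$ or $S_j=\N$. Combine this with the same condition for $E_{ji}$.

(3) The pairing for which $x^\mu$ is dual to $x^{-(1,\ldots,1)-\mu}$ is $\g$-invariant.

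(4) By (1) and (2), such a module has $\bS=\N^n$ or $\bS=(\N^-)^n$. The first gives the polynomials of degree $s$, and the second is described by (3).
\end{proof}

\section{Classification of minimal representations}

We begin with $\g_0=\mathfrak{su}(p,q)$, where $p,q\ge1$ and $p+q=n$. Here $\fk=\mathfrak{s}(\mathfrak{gl}(p,\C)\oplus\mathfrak{gl}(q,\C))$ contains $\fh$. Let $w_l$ be the longest element of its Weyl group. Put
\[
\lambda(i,a):=(\underbrace{-1,\ldots,-1}_{i-1},\ s+i-1,\ \underbrace{0,\ldots,0}_{n-i}).
\]
Subtracting $s/n$ from each entry gives the expression for this weight used in \cite{Tam21}.

\begin{thm}\label{thm:su}
Let $\g_0=\mathfrak{su}(p,q)$ and $b:=a+(p-q)/2$. If $p,q\ge2$ and $b\notin\Z$, there is no $a$-minimal $(\g,\fk)$-module. Otherwise put
\[
\lambda_a:=\begin{cases}
\lambda(p,a)&\text{if $b\in-\N$, or if $p=1$ and $b\notin\Z$,}\\
\lambda(p+1,a)&\text{if $b\in\N$, or if $q=1$ and $b\notin\Z$;}
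\end{cases}
\]
the two weights agree when $b=0$. Then there are exactly two $a$-minimal $(\g,\fk)$-modules up to isomorphism, $L(\lambda_a)$ and the contragredient $L(\lambda_{-a})^\vee$. They are multiplicity free under $\fk$. The highest weights of their $\fk$-types are $\lambda_a+\N(e_{p+1}-e_p)$ and $-w_l\lambda_{-a}+\N(e_1-e_n)$, respectively.
\end{thm}

\begin{rem}
For $p=1$, the two lines defining $\lambda_a$ apply when $a\notin n/2+\N$ and when $a\in(n-2)/2+\N$, respectively. For $q=1$, they apply when $a\in-(n-2)/2-\N$ and when $a\notin-n/2-\N$. So Theorem~\ref{thm:su} is the statement of \cite[Theorem 5.1]{Tam21} with its three cases merged.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:su}]
By Proposition~\ref{prop:weight}, an irreducible $(\g,\fk)$-module killed by $J_a$ is $\cP_{\bS}[a]$ with $\bS=S^p\times(S')^q$. Here $S\in\{\N,\N^-\}$ unless $p=1$, and $S'\in\{\N,\N^-\}$ unless $q=1$. Conversely, for such $\bS$, the monomials in $\cP_{\bS}[a]$ with a given value of $\mu_1+\cdots+\mu_p$ span a finite-dimensional irreducible $\fk$-module. Indeed, up to a character it is an outer tensor product of symmetric powers or their duals. The center of $\fk$ distinguishes these $\fk$-modules.

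Since $n\ge3$, at most one of $S,S'$ is nonintegral, and $S=S'$ gives a finite-dimensional module. As $\sum_i\mu_i=s=b-p$, the remaining possibilities for $(S,S')$ are
\[
\begin{array}{lcc}
b\in\Z: & (\N^-,\N) & (\N,\N^-)\\
b\notin\Z,\ p=1: & (b+\Z,\N) & (b+\Z,\N^-)\\
b\notin\Z,\ q=1: & (\N^-,b+\Z) & (\N,b+\Z).
\end{array}
\]
The two entries of a row give nonisomorphic modules. By Proposition~\ref{prop:weight}~(3), the second entry gives the contragredient of the first entry for $-a$. So it suffices to identify the first entry.

Its $\fk$-highest monomials have the exponents
\[
(\underbrace{-1,\ldots,-1}_{p-1},\,m,\,m',\,\underbrace{0,\ldots,0}_{q-1}),\qquad m\in S,\quad m'\in S',\quad m+m'=b-1 .
\]
These form a half-line in the direction $e_{p+1}-e_p$. Its initial point has $(m,m')=(b-1,0)$ in the first case of the definition of $\lambda_a$, and $(m,m')=(-1,b)$ in the second. Thus the initial point is $\lambda_a$, and $x^{\lambda_a}$ is also killed by $E_{p,p+1}$. The module is therefore $L(\lambda_a)$. It is infinite-dimensional and has the stated $\fk$-types.
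\end{proof}

We turn to $\g_0=\mathfrak{sl}(n,\R)$ and $\fk=\mathfrak{so}(n,\C)$. Let $G$ be the universal cover of $\SL(n,\R)$, and $K$ the preimage of $\SO(n)$. Let $P=MAN$ be a standard parabolic subgroup, $\sigma$ a finite-dimensional representation of $M$, and $\nu\in\mathfrak{a}^\vee$. Put $\sigma_\nu:=\sigma\otimes\exp(\nu)\otimes1$. We write $I_P(\sigma,\nu)$ for the space of $K$-finite smooth functions $\psi\colon G\to\sigma$ with $\psi(gp)=\sigma_\nu(p)^{-1}\psi(g)$ for $p\in P$, with the action by left translation.

Two cases will occur. The first is the stabilizer $P_1$ of the line $\R e_1$, with $\sgn$ the sign of its action on that line. The second is the Borel subgroup $B=MAN$ for $n=3$. There $M$ is the quaternion group, and $\sigma^0$ denotes its irreducible representation of dimension two.

Let $\iota$ be the anti-automorphism of $U(\g)$ equal to $-1$ on $\g$, and let $R$ denote right differentiation. The operator $D$ of \cite[Definition 4.1]{Tam21} sends $\psi$ to the family of derivatives $R(\iota(u))\psi$, $u\in\sym(F^a)$. For $n=3$, its $K$-finite kernel on the relevant principal series is therefore
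\[
(\Ker D)_K:=\{\psi\in I_B(\sigma^0,-\lambda(2,-a))\mid R(\iota(u))\psi=0\text{ for all }u\in\sym(F^a)\}.
\]
Finally, let $\cH^k$ be the $\fk$-module of harmonic polynomials of degree $k$ on $\R^n$. Put $Z:=\N\cap(|a|-n/2-2\N)$ if $a\in\R$, and $Z:=\emptyset$ otherwise.

\begin{thm}\label{thm:sl}
Let $\g_0=\mathfrak{sl}(n,\R)$.
\begin{enumerate}
\item For $\epsilon=0,1$, the module $I^\epsilon:=I_{P_1}(\sgn^\epsilon,-\lambda(1,-a))$ has exactly one infinite-dimensional irreducible subquotient. It is $a$-minimal, and as a $\fk$-module it is $\bigoplus_{k\in(2\N+\epsilon)\setminus Z}\cH^k$.
\item If $n=3$ and $a\in\Z$, then $(\Ker D)_K$ is $a$-minimal, and as a $\fk$-module it is $\bigoplus_{k\in\N}S^{2|a|+1+4k}\C^2$.
\item Every $a$-minimal $(\g,\fk)$-module is isomorphic to exactly one of these.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:sl} (1), and of (3) for $n\ge4$]
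We have $-\lambda(1,-a)=(a+n/2)e_1$. So $I^\epsilon$ consists of the $K$-finite functions of $y\in\R^n\setminus\{0\}$ with parity $\epsilon$ and homogeneous of degree $-a-n/2$:
\[
I^\epsilon=\bigoplus_{k\in2\N+\epsilon}|y|^{-a-n/2-k}\,\cH^k .
\]
Let $\cW$ act on functions by $x_i\mapsto-\partial/\partial y_i$ and $\partial_i\mapsto y_i$. This induces the action of $\g$ by left translation, and $H$ acts on $I^\epsilon$ by $a$. Hence $I^\epsilon$ is an $\cA_a$-module.

Each $\cH^k$ occurs in some irreducible subquotient $V_k$ of $I^0$ or $I^1$. By Proposition~\ref{prop:criterion}, $V_k$ is the only irreducible $(\g,\fk)$-module killed by $J_a$ that contains $\cH^k$. Since $S^d\C^n\cong\cH^d\oplus\cH^{d-2}\oplus\cdots$ under $\fk$, Proposition~\ref{prop:weight}~(4) shows that $V_k$ is finite-dimensional exactly when $k\in Z$.

On the unit sphere, $\g$ maps the $k$-th summand of $I^\epsilon$ to polynomials of degree at most $k+2$. So if an irreducible subquotient contains $\cH^k$ but not $\cH^{k+2}$, the sum of its $\fk$-types of degree at most $k$ is a submodule, and it is finite-dimensional. Hence $V_k\cong V_{k+2}$ for $k\notin Z$. This proves (1).

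Now let $n\ge4$, and let $V$ be $a$-minimal. In $\cW$ we have the Pl\"ucker relation
\[
L_{12}L_{34}-L_{13}L_{24}+L_{14}L_{23}=0 .
\]
In $U(\fk)$, the left side is a nonzero multiple of the difference of the Casimir elements of the two simple ideals of $\mathfrak{so}(4,\C)$. Take a $\fk$-highest vector in $V$, of weight $(\mu_1,\mu_2,\ldots)$ in the standard coordinates. It is highest for these two ideals, with weights $\mu_1+\mu_2$ and $\mu_1-\mu_2$ in $\N$. The relation forces these to be equal, so $\mu_2=0$. By dominance the weight is $(k,0,\ldots,0)$ with $k\in\N$. Thus $V$ contains $\cH^k$, and $V\cong V_k$ with $k\notin Z$. The two modules in (1) are distinguished by their $\fk$-types.
\end{proof}

\section{Genuine minimal representations of $\widetilde{\SL}(3,\R)$}\label{sec:genuine}

Let $n=3$ and $\fk=\mathfrak{so}(3,\C)$. We say that $S^{2j}\C^2$ has \emph{spin} $j$; the Casimir element $C$ acts on it by $j(j+1)$. For $j\in\N$ it is $\cH^j$. A module over $\g$ or $\cW$ is \emph{genuine} if it is a sum of irreducible $\fk$-modules with spins in $1/2+\N$. Under the adjoint action $\cW$ is a sum of $\fk$-modules of integral spin. So a $\cW$-module generated by $\fk$-modules with spins in $1/2+\N$ is genuine.

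Put $z:=x_1+\im x_2$ and $w:=x_1-\im x_2$, so that $Q=zw+x_3^2$. A basis of $\fk$ is
\[
e:=z\partial_3-2x_3\partial_w,\qquad h:=z\partial_z-w\partial_w,\qquad f:=2x_3\partial_z-w\partial_3,
\]
with $[h,e]=e$, $[h,f]=-f$ and $[e,f]=2h$. Explicitly,
\begin{equation}\label{eq:efh}
L_{21}=-\im\,h,\qquad 2L_{32}=\im\,(e+f),\qquad 2L_{31}=f-e .
\end{equation}
A highest vector of spin $j$ satisfies $ev=0$ and $hv=jv$.

\begin{prop}\label{prop:genuine}
A genuine irreducible $\cA_a$-module exists if and only if $a\in\Z$. It is then unique up to isomorphism, and its spins are $|a|+1/2+2k$ $(k\in\N)$, each with multiplicity one.
\end{prop}

The proof rests on the following lemma.

\begin{lem}\label{lem:key}
Every nonzero genuine $\cW$-module contains a highest vector $v\ne0$ of spin $1/2$ with $Qv=\Delta v=Hv=0$.
\end{lem}

\begin{proof}
Let $j$ be the least spin that occurs, and $v\ne0$ a highest vector of spin $j$. The identity $zf+we=2x_3h$ in $\cW$ gives $zfv=2jx_3v$. Put
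\[
u:=x_3fv+2jwv .
\]
Using $[e,x_3]=z$ and $[e,w]=-2x_3$, we find
\[
eu=zfv+2jx_3v-4jx_3v=0,\qquad hu=(j-1)u,\qquad zu=2jQv .
\]
The first two equations and the minimality of $j$ give $u=0$. As $j\ne0$, the third gives $Qv=0$.

The automorphism $x_i\mapsto\partial_i$, $\partial_i\mapsto-x_i$ of $\cW$ fixes $\fk$ pointwise and sends $Q$ to $\Delta$. Applying the above to the twisted module and the same vector $v$, we get $\Delta v=0$. Now \eqref{eq:Casimir} gives $Hv=0$ and $j(j+1)=3/4$, so $j=1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:genuine}]
Let $V$ be a genuine irreducible $\cA_a$-module. By Lemma~\ref{lem:lift}, $V=\cM[a]$ for an irreducible $\cW$-module $\cM$. This module is genuine, so $\cM=\cW v$ with $v$ as in Lemma~\ref{lem:key}. The Lie algebra $\langle Q,H,\Delta\rangle\cong\mathfrak{sl}(2,\C)$ kills $v$. Being quadratic, it acts locally finitely on $\cW$ by commutators. Hence $\cM$ is a sum of $\fk\oplus\mathfrak{sl}(2,\C)$-modules $S^{2j}\C^2\otimes S^m\C^2$.

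Apply \eqref{eq:Casimir} to a vector in such a summand on which $\Delta=0$ and $H=-m$. This gives $(j+1/2)^2=(m+1)^2$, that is, $j=m+1/2$. Now $a$ is an eigenvalue of $H$ on $S^m\C^2$ only if $a\in\Z$ and $m\in|a|+2\N$. So $a\in\Z$, and the spins of $V$ lie in $|a|+1/2+2\N$.

For existence, put $\cO:=\C[z^{\pm1},w,x_3]$ and consider the $\cW$-module
\[
\mathcal{N}:=z^{1/2}\cO[Q^{-1}]\big/z^{1/2}\cO .
\]
Let $v_0$ be the class of $z^{1/2}Q^{-1}$. Then $ev_0=0$ and $hv_0=v_0/2$. Moreover
\[
f(z^{1/2})=x_3z^{-1/2},\qquad f^2(z^{1/2})=-Qz^{-3/2},
\]
so $f^2v_0=0$ in $\mathcal{N}$. Thus $v_0$ generates a $\fk$-module of spin $1/2$, and $\cT:=\cW v_0$ is genuine.

Since $\cO/Q\cO\cong\C[z^{\pm1},x_3]$, the kernel of $Q$ on $\mathcal{N}$ has the basis $z^{k+1/2}x_3^lQ^{-1}$ $(k\in\Z,\ l\in\N)$. On such a vector $h=k+1/2$ and $H=k+l$. By Lemma~\ref{lem:key}, every nonzero submodule of $\cT$ therefore contains $v_0$, and $\cT$ is irreducible.

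For $k,l\in\N$, the element
\begin{equation}\label{eq:hwv}
z^l\partial_w^kv_0=(-1)^kk!\,z^{k+l+1/2}Q^{-k-1}
\end{equation}
is a nonzero highest vector of spin $k+l+1/2$ in $\cT[l-k]$. So for $a\in\Z$, every spin in $|a|+1/2+2\N$ occurs in $\cT[a]$. This module is irreducible by Lemma~\ref{lem:lift}. Proposition~\ref{prop:criterion} shows that it is multiplicity free and that $V\cong\cT[a]$.
\end{proof}

The classification is now complete, and it remains to recognize $\cT[a]$ inside the principal series. We use Frobenius reciprocity in the following form \cite[Section 3.8]{Wal88}: for a $(\g,K)$-module $V$, evaluation at $1\in G$ gives
\[
\Hom_{\g,K}(V,I_B(\sigma,\nu))\cong\Hom_{\fb,M}(V,\sigma_\nu).
\]

\begin{proof}[Proof of the rest of Theorem~\ref{thm:sl}]
Let $V$ be $a$-minimal. If $V$ contains some $\cH^k$, then $V\cong V_k$ is one of the modules in (1). Otherwise $V$ is genuine, so $a\in\Z$ and $V\cong\cT[a]$. Both (2) and (3) will therefore follow once we show that $(\Ker D)_K\cong\cT[a]$ for $a\in\Z$. Put
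\[
\nu:=-\lambda(2,-a)=(s+1)e_2-e_3\in\fh^\vee,
\]
and regard $\nu$ as a character of $\fb$.

We first embed $\cT[a]$ in $I_B(\sigma^0,\nu)$. Define a linear form on $\mathcal{N}$ by
\[
\varphi(z^{1/2}g):=\Res_{t=\im}\,g(0,1,t)\,dt\qquad(g\in\cO[Q^{-1}]),
\]
where $g$ is evaluated at $(x_1,x_2,x_3)=(0,1,t)$. On this line $z$ is a nonzero constant and $Q=1+t^2$. So $\varphi$ is well defined, and it is nonzero on the vectors \eqref{eq:hwv}. It vanishes on $x_1\mathcal{N}$ and on $\partial_3\mathcal{N}$. Hence on $\cT[a]$ we have
\[
\varphi E_{ij}=0\ \ (i<j),\qquad \varphi E_{11}=0,\qquad \varphi E_{33}=-\varphi,\qquad \varphi E_{22}=(s+1)\varphi,
\]
the last because $\sum_iE_{ii}=s$. It follows that the $M$-module $\cT[a]/\sum_{X\in\fb}(X-\nu(X))\cT[a]$ is nonzero. The element $-1\in M$ acts on it by $-1$, so it is a sum of copies of $\sigma^0$. Frobenius reciprocity gives the embedding.

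Next, $(R(\iota(u))\psi)(g)=((\Ad(g)u)\cdot\psi)(g)$, and $\sym(F^a)$ is stable under $\Ad(G)$. Hence $(\Ker D)_K$ is the submodule of all vectors killed by $\sym(F^a)$, and it contains $\cT[a]$. The element $\sym(\Omega)$ acts on $I_B(\sigma^0,\nu)$ by a scalar, which can be read off on $\cT[a]$. So $(\Ker D)_K$ is a genuine $\cA_a$-module. By Proposition~\ref{prop:genuine}, all its irreducible subquotients are isomorphic to $\cT[a]$. It is thus enough to show that it is multiplicity free under $\fk$.

Let $\delta\colon(\Ker D)_K\to\sigma^0$ be evaluation at $1$. Then $\delta E_{ij}=0$ for $i<j$, and $\delta E_{22}=(s+1)\delta$. In $\cW$ we have $E_{32}E_{21}=(E_{22}+1)E_{31}$ and $E_{32}E_{12}=E_{12}E_{32}$. Therefore $\delta L_{32}L_{21}=c\,\delta L_{31}$, where $c:=s+2$. By \eqref{eq:efh} this says that
\[
\delta Y=0,\qquad Y:=e(h+c)+f(h-c)\in U(\fk).
\]
Let $\tau$ be the irreducible $\fk$-module of spin $j$, with weight vectors $v_m$ $(-j\le m\le j)$. Unless $m=j$ or $m=-c$, the top weight occurring in $Yv_m$ is $m+1$. Hence $\dim\tau/Y\tau\le2$.

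Since $G=KB$, a $K$-map $\tau\to(\Ker D)_K$ is determined by its composite with $\delta$, which is an $M$-map $\tau\to\sigma^0$ vanishing on $Y\tau$. Two independent such maps would give a surjection from $\tau$ onto the four-dimensional space $\sigma^0\oplus\sigma^0$ vanishing on $Y\tau$. This is impossible, and the proof is complete.
\end{proof}

\end{document}
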